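\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Higher Cohomology and Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
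\maketitle

\begin{abstract}
By a classical theorem of Schur and a recent theorem of Deng, the smallest extension of $(\bZ/p\bZ)^r$ that kills its cohomology with coefficients in $\bQ/\bZ$ in degree two, or in degree three, has a kernel of order $p^{\Theta(r^2)}$ and is central. We show that both features fail in higher degrees. In all degrees $n\geq p+2$, a kernel of order $p^{O(r^{2-\varepsilon})}$ suffices. For central extensions we find the exact threshold: the exponent grows quadratically if and only if $n<2p$. It follows that for $p+2\leq n<2p$ almost every class of degree $n$ is killed far more cheaply by a non-central extension than by any central one. We also find, in every degree $n\geq4$, the order of growth of the smallest kernel that resolves a typical anomaly as a cup product, and conclude that this standard method is not optimal once $n\geq p+2$.
\end{abstract}

\tableofcontents

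\section{Introduction}

Our subject is the cost of making the cohomology of a finite group $G$ disappear. A {\em cover} of $G$ is a surjective homomorphism $E\to G$ from a finite group. It is {\em central} if its kernel lies in the centre of $E$, and it {\em kills} a cohomology class of $G$ if the inflation of that class to $E$ is zero.

The question is as old as projective representations: Schur's representation groups are the smallest covers killing $H^2(G,\bQ/\bZ)$. Covers killing $H^n(G,\bQ/\bZ)$ exist for all $n\geq2$, by work of Jones and Opolka (see \cite[\S1.1]{de2} for the history). They reappeared in theoretical physics, where a class $\alpha\in H^n(G,\bQ/\bZ)$ is an anomaly, and the kernel of a cover killing $\alpha$ is the gauge group of a theory carrying this anomaly \cite{www}. The usual way of producing such a cover is that of Tachikawa \cite[\S2.7]{ta}. One finds a finite $G$-module $K$ and a factorisation
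\begin{equation}\label{cup}\tag{$*$}
\alpha=c\cup\chi,\qquad c\in H^2(G,K),\quad \chi\in H^{n-2}(G,\widehat K)\ ,
\end{equation}
and takes the extension with class $c$. Vandermeulen asked for the least $|K|$ in this construction \cite[\S1.4, footnote 5]{va}. Wang and You asked for the smallest extension trivialising an anomaly, in every dimension \cite[\S IV.D.2]{wy}.

We study these questions for $G=(\bZ/p\bZ)^r$, with the prime $p$ and the degree $n$ fixed and the rank $r$ growing. By the {\em size} of a cover with kernel $K$ we mean $\log_p|K|$. Let $\ell_n(r)$ be the least size of a cover killing all of $H^n(G,\bQ/\bZ)$, and let $\ell^c_n(r)$ be the same minimum over central covers. Schur's theory and a recent theorem of Deng \cite[Theorem A]{de2} give
\begin{equation}\label{low}
\ell_2(r)=\ell_2^c(r)=\binom r2,\qquad \ell_3(r)=\ell^c_3(r)=\left\lceil\frac{r^2+5}{6}\right\rceil\ .
\end{equation}
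Deng also showed that for a single class of degree three on $G$ the minimum is attained by a central cover of the form \eqref{cup} \cite[Theorems A and B]{de1}. None of these answers depends on $p$.

A dimension count suggests that the pattern continues. Each central factor $\bZ/p\bZ$ of the kernel kills one class of degree two. Its multiples fill $O(r^{n-2})$ dimensions in degree $n$, out of roughly $r^n/n!$, so one expects to need $\Theta(r^2)$ factors. Rusin observed that inflation to a central extension can have a larger kernel than expected \cite{ru} (see also \cite{bbp} for stable cohomology). We show that the additional classes can outnumber the expected ones by a power of $r$. For every prime $p$ there is $\varepsilon_p>0$ such that
\[
\ell_n(r)=O(r^{2-\varepsilon_p})\qquad\text{for all } n\geq p+2\ .
\]
For central covers we determine exactly when the dimension count gives the right order of growth:
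\[
\ell^c_n(r)=\begin{cases}\Theta(r^2),& 2\leq n<2p,\\ O(r^{2-\eta_p}),& n\geq 2p,\end{cases}
\qquad\qquad \eta_p=\frac1{2p-1}\log_2\frac{2p}{p+1}\ .
\]
At the prime $2$ the two thresholds coincide. Thus for $(\bZ/2\bZ)^r$ and arbitrary covers, the growth is quadratic if and only if $n\leq3$, and a single central cover of size $O(r^{1.862})$ kills all cohomology from degree four on.

The same happens for individual classes. For $n\geq4$ and almost every $\alpha\in H^n(G,\bQ/\bZ)$, the answer to Vandermeulen's question is $|K|=p^{\Theta(r^2)}$, whatever action on $K$ is allowed. So for $n\geq p+2$ and almost every $\alpha$, no smallest cover killing $\alpha$ comes from \eqref{cup}. If in addition $n<2p$, none is central. We do not determine the exact exponent in the subquadratic range, and for odd $p$ we leave open the growth of $\ell_n(r)$ in degrees $4\leq n\leq p+1$.

The upper bounds come from a relation in cohomology with coefficients in a commutative $\bF_p$-algebra. If $y$ is a class of degree one and $y^{[p]}$ is its Frobenius twist, then
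\[
y\cup u_1=\dots=y\cup u_{2p-1}=0\qquad\Longrightarrow\qquad y^{[p]}\cup u_1\cup\dots\cup u_{2p-1}=0\ .
\]
Take the coefficients to be polynomials, with $y$ and $u_i$ supported on sets of exponents $Y$ and $U_i$. The hypothesis then consists of $\sum_i|Y+U_i|$ scalar relations, and the conclusion gives one for each point $p\lambda+\mu_1+\dots+\mu_{2p-1}$ with $\lambda\in Y$, $\mu_i\in U_i$. The dilation by $p$ lets all these points be distinct even though the sums $Y+U_i$ overlap heavily. The lower bound for central covers is proved by constructing cycles, one free factor at a time, in a central extension of a product of free groups. The two arguments meet at $n=2p$ because of a pair of complementary identities for commuting elements of square zero, which are proved in Appendix \ref{sq}.

We keep the notation $G=(\bZ/p\bZ)^r$ throughout, and write $x_1,\dots,x_r\in H^1(G,\bF_p)$ for the coordinate functions and $\widehat K=\Hom(K,\bQ/\bZ)$. Implied constants may depend on $p$ and $n$. A statement holds for {\em almost every} class if the proportion of classes for which it fails tends to zero as $r\to\infty$. Standard facts about group (co)homology can be found in \cite{br}.

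%%%%%%%%%%%%%%%%%%%%%

\section{Covers of subquadratic size}

This section contains the upper bounds. We prove the relation involving the Frobenius twist, turn it into a recipe for covers, and apply the recipe twice.

\subsection{Cup products and the Frobenius twist}

Let $\Gamma$ be a group and $R$ a commutative $\bF_p$-algebra with trivial $\Gamma$-action. Let $y:\Gamma\to R$ be a homomorphism to the additive group, i.e., an element of $H^1(\Gamma,R)$. Its {\em Frobenius twist} is the homomorphism $y^{[p]}(\gamma)=y(\gamma)^p$.

For $1\leq j\leq p-1$, let $M_j(y)$ be the $R$-module $R[t]/(t^{j+1})$, on which $\gamma\in\Gamma$ acts as multiplication by
\[
\exp(y(\gamma)t)=\sum_{s=0}^{j}\frac{y(\gamma)^st^s}{s!}\ .
\]
Taking the constant term is an equivariant map $M_j(y)\to R$. We say that a class $u\in H^*(\Gamma,R)$ {\em lifts to $M_j(y)$} if it lies in the image of $H^*(\Gamma,M_j(y))$. The connecting homomorphism of $0\to Rt\to M_1(y)\to R\to0$ is the cup product with $y$. Hence $u$ lifts to $M_1(y)$ if and only if $y\cup u=0$.

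\begin{proposition}\label{frob}
Let $j_1,\dots,j_d\in\{1,\dots,p-1\}$ have sum $2p-1$. If $u_i\in H^*(\Gamma,R)$ lifts to $M_{j_i}(y)$ for each $i$, then
\[
y^{[p]}\cup u_1\cup\dots\cup u_d=0\ .
\]
\end{proposition}
\begin{proof}
The $j$-th tensor power of $M_1(y)$ over $R$ is $R[t_1,\dots,t_j]/(t_1^2,\dots,t_j^2)$, with $\gamma$ acting as multiplication by $\prod_i(1+y(\gamma)t_i)$. For $j<p$, the substitution $t\mapsto t_1+\dots+t_j$ is a homomorphism of $R$-algebras $M_j(y)\to M_1(y)^{\ot j}$. It sends $t^s/s!$ to the $s$-th elementary symmetric polynomial, and hence sends $\exp(y(\gamma)t)$ to $\prod_i(1+y(\gamma)t_i)$. So it is equivariant, and it preserves constant terms. Multiplying the lifts of the $u_i$, we see that $u=u_1\cup\dots\cup u_d$ is the image of a class with coefficients in $M_1(y)^{\ot(2p-1)}$.

For $f\in M_1(y)^{\ot(2p-1)}$, let $f(0)$ be its constant term, and let $\varphi(f)$ be the sum of the coefficients of its monomials of degree $p$. By lemma \ref{A1},
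\[
\varphi(\gamma f)=\varphi(f)+y(\gamma)^pf(0)\ .
\]
This says that $f\mapsto f(0)+\varphi(f)t$ is an equivariant map $M_1(y)^{\ot(2p-1)}\to M_1(y^{[p]})$. It too preserves constant terms. Therefore $u$ lifts to $M_1(y^{[p]})$, and $y^{[p]}\cup u=0$.
\end{proof}

\begin{remark}
The last map has a familiar source. If $P$ is the standard representation of $SL_2$, then $S^{2p-1}P\simeq S^{p-1}P\ot P^{(1)}$ by Steinberg's tensor product theorem \cite[II.3.17]{ja}, and the first factor has a trivial quotient over a root subgroup.
\end{remark}

\subsection{The cover attached to a digit system}

The ring $H^*(G,\bF_p)$ is generated by the classes $x_a$ and their Bocksteins $\beta x_a$. The Bocksteins are killed by the central cover $(\bZ/p^2\bZ)^r\to G$. For $n>0$ the group $H^n(G,\bQ/\bZ)$ is annihilated by $p$, so the map $H^n(G,\bF_p)\to H^n(G,\bQ/\bZ)$ is surjective. Thus the real task is to kill all $n$-fold products of the $x_a$. We can do so piece by piece: a fibred product of covers over $G$ maps to each of them, and its kernel is the product of their kernels.

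Let $R=\bF_p[z_1,\dots,z_h]$. For $S\subset\bN^h$, denote by $\langle S\rangle\subset R$ the span of the monomials $z^\lambda$ with $\lambda\in S$. For $Y\subset\bN^h$, denote by $Y_s$ the $s$-fold sumset $Y+\dots+Y$.

\begin{lemma}\label{piece}
Let $Y,U\subset\bN^h$ be finite, with $0\in Y$. Let $y:G\to\langle Y\rangle$ and $u:G\to\langle U\rangle$ be homomorphisms, and let $1\leq j\leq p-1$. There is a cover of $G$, with elementary abelian kernel and of size at most $j|U+Y_j|$, on which $u$ lifts to $M_j(y)$. For $j=1$ this cover is central.
\end{lemma}
\begin{proof}
Put $W=\bigoplus_{s=1}^j\langle U+Y_s\rangle t^s\subset M_j(y)$. Since $0\in Y$, its dimension is at most $j|U+Y_j|$. For $g\in G$, the operator $g-1$ maps $\langle U\rangle\oplus W$ into $W$. So the finite set
\[
E=\{(w,g)\in M_j(y)\rtimes G\ |\ w\in u(g)+W\}
\]
is closed under the product $(w,g)(w',g')=(w+gw',g+g')$. It is a cover of $G$ with kernel $W$. The map $(w,g)\mapsto w$ is a $1$-cocycle $E\to M_j(y)$ with constant term $u$. If $j=1$, then $G$ acts trivially on $W$.
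\end{proof}

Let $j_1,\dots,j_d$ be as in proposition \ref{frob}. A {\em digit system} of type $(j_1,\dots,j_d)$ consists of non-empty finite sets $Y,U_1,\dots,U_d\subset\bN^h$, with $0\in Y$, such that the map
\begin{equation}\label{inj}
Y\times U_1\times\dots\times U_d\to\bN^h,\qquad(\lambda,\mu_1,\dots,\mu_d)\mapsto p\lambda+\mu_1+\dots+\mu_d
\end{equation}
is injective. Its {\em length} and its {\em ratio} are
\[
L=\max(|Y|,|U_1|,\dots,|U_d|),\qquad \rho=\max_i\frac{|U_i+Y_{j_i}|}{|U_i||Y|}\ .
\]

\begin{proposition}\label{cover}
Suppose there is a digit system of type $(j_1,\dots,j_d)$ with length $L\leq r$ and ratio $\rho$. Then $G$ has a cover with elementary abelian kernel, of size at most
\[
r+4(2p-1)\rho\, r^2\ ,
\]
which kills $H^n(G,\bF_p)$ for all $n\geq d+1$. If all $j_i$ equal $1$, the cover is central.
\end{proposition}
\begin{proof}
Partition $\{1,\dots,r\}$ into $\lceil r/|Y|\rceil\leq2r/|Y|$ blocks $P$ with at most $|Y|$ elements each. Choose $\lambda:\{1,\dots,r\}\to Y$ injective on every block. In the same way, for each $i$ choose a partition into at most $2r/|U_i|$ blocks $Q$ and a map $\mu_i:\{1,\dots,r\}\to U_i$ injective on every block. Define homomorphisms $G\to R$ by
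\[
y_P=\sum_{a\in P}x_az^{\lambda(a)},\qquad u_{i,Q}=\sum_{b\in Q}x_bz^{\mu_i(b)}\ .
\]
For each triple $(P,i,Q)$, apply lemma \ref{piece} to $y_P$, $u_{i,Q}$ and $j_i$. Let $E$ be the fibred product of all these covers and of $(\bZ/p^2\bZ)^r$. Its kernel is elementary abelian, and is central if all $j_i$ equal $1$. Its size is at most
\[
r+\sum_{i=1}^d\frac{2r}{|Y|}\cdot\frac{2r}{|U_i|}\cdot j_i|U_i+Y_{j_i}|\ \leq\ r+4(2p-1)\rho\,r^2\ .
\]

Take any blocks $P,Q_1,\dots,Q_d$, one from each partition. On $E$, the class $u_{i,Q_i}$ lifts to $M_{j_i}(y_P)$. Since the $x_a$ take values in $\bF_p$, we have $y_P^{[p]}=\sum_{a\in P}x_az^{p\lambda(a)}$. So proposition \ref{frob} gives
\[
\sum_{a\in P,\ b_i\in Q_i}(x_a\cup x_{b_1}\cup\dots\cup x_{b_d})\ot z^{p\lambda(a)+\mu_1(b_1)+\dots+\mu_d(b_d)}=0
\]
in $H^{d+1}(E,R)=H^{d+1}(E,\bF_p)\ot R$. The exponents in this sum are pairwise distinct, by \eqref{inj}. Hence every coefficient vanishes. As the blocks were arbitrary, all $(d+1)$-fold products of the $x_a$ vanish on $E$. So do the Bocksteins, and therefore so does every monomial of degree at least $d+1$ in the generators of $H^*(G,\bF_p)$.
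\end{proof}

The tensor power trick of additive combinatorics (see \cite{tv}) turns any ratio below $1$ into a saving in the exponent.

\begin{corollary}\label{power}
Suppose there is a digit system of type $(j_1,\dots,j_d)$ with length $L$ and ratio $\rho<1$. Put $\eta=\log(1/\rho)/\log L$. Then $G$ has a cover of size $O(r^{2-\eta})$, with elementary abelian kernel, which kills $H^n(G,\bF_p)$ for all $n\geq d+1$. If all $j_i$ equal $1$, the cover is central.
\end{corollary}
\begin{proof}
The Cartesian powers $Y^N,U_1^N,\dots,U_d^N\subset\bN^{hN}$ form a digit system of the same type, with length $L^N$ and ratio $\rho^N$. For $N=\lfloor\log r/\log L\rfloor$ we have $L^N\leq r$ and $\rho^N\leq\rho^{-1}r^{-\eta}$. Apply proposition \ref{cover}. The term $r$ is absorbed, because $\rho\geq1/L$ gives $\eta\leq1$.
\end{proof}

\subsection{Two digit systems}

In both of our examples, $Y=\{0,1\}^h$, the coordinates are divided into $d$ groups, and $U_i$ consists of all vectors with entries in $\{0,\dots,p-1\}$ supported on the $i$-th group. The map \eqref{inj} is then injective, by division with remainder in each coordinate. Note that $Y_s=\{0,\dots,s\}^h$.

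\begin{example}\label{ex1}
Take $d=h=2p-1$, with all $j_i=1$ and one coordinate in each group. Then $|U_i|=p$ and $|U_i+Y|=(p+1)2^{h-1}$. So
\[
L=2^{2p-1},\qquad\rho=\frac{p+1}{2p}<1\ ,
\]
and the exponent $\eta$ of corollary \ref{power} is $\eta_p$.
\end{example}

\begin{example}\label{ex2}
Take $d=p+1$ and the type $(1,\dots,1,p-1)$. Put one coordinate in each of the first $p$ groups, and $s=2p^3$ coordinates in the last. For $i\leq p$ the quotient $|U_i+Y|/(|U_i||Y|)$ is again $(p+1)/(2p)$. For the last group,
\[
\frac{|U_{p+1}+Y_{p-1}|}{|U_{p+1}||Y|}=\frac{p^p(2p-1)^s}{p^s\,2^{p+s}}=\left(\frac p2\right)^p\left(1-\frac1{2p}\right)^s\leq\left(\frac{p}{2e^{p}}\right)^p<\frac12\ .
\]
Thus $\rho=(p+1)/(2p)<1$. Denote the resulting exponent by $\varepsilon_p>0$.
\end{example}

Feeding these examples into corollary \ref{power}, we arrive at the upper bounds.

\begin{theorem}\label{upper}
The group $G=(\bZ/p\bZ)^r$ has
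\begin{enumerate}[1.]
\item a cover of size $O(r^{2-\varepsilon_p})$ killing $H^n(G,\bF_p)$ and $H^n(G,\bQ/\bZ)$ for all $n\geq p+2$;
\item a central cover of size $O(r^{2-\eta_p})$ killing $H^n(G,\bF_p)$ and $H^n(G,\bQ/\bZ)$ for all $n\geq 2p$.
\end{enumerate}
In both cases the kernel is elementary abelian.
\end{theorem}

\begin{remark}
The central cover above is defined by $k=O(r^{2-\eta_p})$ classes of degree two. In degree $n$, the ideal generated by these classes and all their images under Steenrod operations has dimension $O(kr^{n-2})=o(r^n)$. For $n\geq 2p$ it therefore accounts for a vanishing fraction of the dimension of the kernel of inflation.
\end{remark}

\begin{corollary}
Fix $e\geq1$. Every abelian group $A$ with $r$ generators and exponent dividing $p^e$ has a cover of size $O(r^{2-\varepsilon_p})$ which kills $H^n(A,\bQ/\bZ)$ for all $n\geq e(p+2)$.
\end{corollary}
\begin{proof}
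The group $H^n(A,\bQ/\bZ)$ is annihilated by $p^e$, so it is enough to kill $H^n(A,\bZ/p^e\bZ)$. At a cost of at most $er$ in size, we may assume that $A=(\bZ/p^e\bZ)^r$. Then $H^*(A,\bZ/p^e\bZ)$ is generated by the coordinate functions and their Bocksteins, and the latter vanish on $(\bZ/p^{2e}\bZ)^r$. Form the fibred product over $G$ of $(\bZ/p^{2e}\bZ)^r$ and the first cover of theorem \ref{upper}. On this group, a product of $p+2$ coordinate functions is zero modulo $p$, and so comes from a class with coefficients in the ideal $p\bZ/p^e\bZ$. A product of $e$ such classes is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%

\section{Lower bounds}

We now show that central covers cannot be subquadratic below degree $2p$, and that for $n\geq4$ covers of the form \eqref{cup} are quadratic for typical classes. The degree $n\geq2$ is fixed, and $r\geq n$.

\subsection{The alternation map}

Put $m=\lfloor r/n\rfloor$, and choose disjoint subsets $B_1,\dots,B_n$ of the standard basis of $G$, with $m$ elements each. Let $F_i$ be the free group on $B_i$ and $V_i$ its abelianisation. The group $F=F_1\times\dots\times F_n$ maps to $G$, and
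\[
H_n(F,\bZ)=V=V_1\ot\dots\ot V_n
\]
is free abelian of rank $m^n$. Pulling classes back to $F$ defines a homomorphism
\[
\Alt:H^n(G,\bQ/\bZ)\ \longrightarrow\ \Hom\left(V,\tfrac1p\bZ/\bZ\right)\ .
\]
It records the values of the alternation of a cocycle on $B_1\times\dots\times B_n$. The map $\Alt$ is surjective, since the classes $\frac1px_{b_1}\cup\dots\cup x_{b_n}$ with $b_i\in B_i$ are sent, up to sign, to the basis dual to the tensors $b_1\ot\dots\ot b_n$.

Fix $k\geq0$ and put $C=\bZ^k$. A {\em commutator table} $q$ is a family of vectors
\[
q(b,b')\in\{0,\dots,p-1\}^k\subset C,\qquad b\in B_i,\ b'\in B_j,\ i<j\ .
\]
We extend it to bilinear maps $q:V_i\times V_j\to C$. Let $\Gamma=\Gamma(q)$ be the central extension of $F$ by $C$ with cocycle $(f,f')\mapsto\sum_{i<j}q(f_i,f'_j)$, where $f_i$ is the image of $f$ in $V_i$. In other words, $\Gamma$ is generated by the $F_i$ and a central copy of $C$, subject to the relations $bb'b^{-1}b'^{-1}=q(b,b')$.

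For $i<j$, applying $q$ to the $i$-th and $j$-th factors gives a contraction
\[
q_{ij}:V\ \longrightarrow\ C\ot\bigotimes_{l\neq i,j}V_l\ .
\]
Let $Z(q)\subset V$ be the common kernel of these maps. Their targets are torsion-free, so $Z(q)$ is a direct summand of $V$. Moreover,
\begin{equation}\label{rank}
\rk Z(q)\ \geq\ m^n-\binom n2km^{n-2}\ .
\end{equation}

\subsection{Cycles in central extensions}

In this subsection we lift the elements of $Z(q)$ to the homology of $\Gamma(q)$. We work over the localisation $\cO=\bZ_{(p)}$. Whenever $V_i$, $V$ or $C$ occurs as a module, it is understood to be tensored with $\cO$.

Let $\Gamma_i\subset\Gamma$ be the preimage of $F_{i+1}\times\dots\times F_n$. Then
\[
\Gamma_0=\Gamma,\qquad\Gamma_n=C,\qquad\Gamma_{i-1}=\Gamma_i\rtimes F_i\ .
\]
For $j>i$, a homomorphism $f:F_j\to C$ defines an automorphism $g_f(\gamma)=f(\gamma_j)\gamma$ of $\Gamma_i$, where $\gamma_j$ is the image of $\gamma$ in $F_j$. These automorphisms commute with one another. Conjugation by $b\in B_i$ is the product, over $j>i$, of the automorphisms attached to $q(b,-):F_j\to C$.

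Let $M$ be an $\cO[\Gamma_i]$-module on which $C$ acts trivially. Then $g_f$, together with the identity of $M$, acts on $H_*(\Gamma_i,M)$. The multiplication $C\times\Gamma_i\to\Gamma_i$ gives a Pontryagin product
\[
C\ot H_{s-1}(\Gamma_i,M)\to H_s(\Gamma_i,M),\qquad c\ot\zeta\mapsto c\cdot\zeta\ .
\]
For $b'\in B_j$ with $j>i$, let $\xi_{b'}\in H^1(\Gamma_i,\cO)$ be the exponent sum of $b'$.

\begin{lemma}\label{theta}
The automorphism $g_f$ acts on $H_*(\Gamma_i,M)$ as $1+\theta_f$, where
\[
\theta_f(\zeta)=\sum_{b'\in B_j}f(b')\cdot(\xi_{b'}\cap\zeta)\ .
\]
Moreover, $\theta_f^2=0$.
\end{lemma}
\begin{proof}
Write $g_f$ as the composition
\[
\Gamma_i\longrightarrow F_j\times\Gamma_i\overset{f\times1}{\longrightarrow}C\times\Gamma_i\longrightarrow\Gamma_i\ ,
\]
where the first map is $\gamma\mapsto(\gamma_j,\gamma)$. Since $F_j$ is free, the K\"unneth formula reads
\[
H_s(F_j\times\Gamma_i,M)=H_s(\Gamma_i,M)\ \oplus\ V_j\ot H_{s-1}(\Gamma_i,M)\ .
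\]
The first map sends $\zeta$ to $\zeta+\sum_{b'}b'\ot(\xi_{b'}\cap\zeta)$; this fixes our sign convention for cap products. Applying the other two maps gives the formula. It shows that $\theta_{2f}=2\theta_f$. As $g_f^2=g_{2f}$, we get $(1+\theta_f)^2=1+2\theta_f$.
\end{proof}

Next we define coefficient modules that remember the conditions $q_{ij}=0$. Put $D_l=V_l\oplus C$. For $b\in B_j$ with $j>l$, define an endomorphism of $D_l$ by
\[
a_{l,b}(v,c)=(0,q(v,b))\ .
\]
We let it act on the $l$-th factor of any tensor product. All these operators commute, and $a_{l,b}a_{l,b'}=0$. Make $D_1\ot\dots\ot D_i$ into a $\Gamma_i$-module by letting $C$ act trivially and $b\in B_j$, $j>i$, act as $\prod_{l\leq i}(1+a_{l,b})$.

We construct submodules $M_i\subset D_1\ot\dots\ot D_i$ that are stable under every $a_{l,b}$ with $l\leq i$ and $b\in B_{i+1}\cup\dots\cup B_n$. Start with $M_0=\cO$. Given $M_{i-1}$, let $M_i$ be the kernel of the composition
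\begin{equation}\label{Mi}
M_{i-1}\ot D_i\longrightarrow M_{i-1}\ot V_i\overset{\partial}{\longrightarrow}M_{i-1},\qquad\partial(x\ot b)=\sum_{l<i}a_{l,b}x\quad(b\in B_i)\ .
\end{equation}
For $b'\in B_{i+1}\cup\dots\cup B_n$, this composition commutes with $a_{l,b'}$ when $l<i$, and it annihilates the image of $a_{i,b'}$. So it is $\Gamma_i$-equivariant, and $M_i$ has the required stability.

The projections $D_l\to V_l$ induce maps
\[
\pi_i:H_{n-i}(\Gamma_i,M_i)\ \longrightarrow\ H_{n-i}(F_{i+1}\times\dots\times F_n,\ V_1\ot\dots\ot V_i)=V\ .
\]

\begin{lemma}\label{step}
Suppose $n<2p$. For $1\leq i\leq n$, the image of $\pi_i$ is contained in the image of $\pi_{i-1}$.
\end{lemma}
\begin{proof}
Put $H=H_{n-i}(\Gamma_i,M_{i-1})$. This is an $F_i$-module. For $b\in B_i$ and $j>i$, let $\theta_{b,j}$ be the operator of lemma \ref{theta} attached to $q(b,-):F_j\to C$. Then $b$ acts on $H$ as
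\begin{equation}\label{act}
\prod_{l<i}(1+a_{l,b})\prod_{j>i}(1+\theta_{b,j})\ .
\end{equation}
The $n-1$ operators $a_{l,b}$, $\theta_{b,j}$ in this product commute and have square zero. Their images lie in the kernel of the projection
\[
\sigma:H\ \longrightarrow\ H_{n-i}(F_{i+1}\times\dots\times F_n,\ V_1\ot\dots\ot V_{i-1})\ .
\]
Denote their sum by $T_b$. Since $n-1\leq2p-2$, lemma \ref{A2} applies to \eqref{act}. It gives an invertible operator $w_b$ on $H$ with
\begin{equation}\label{unit}
b-1=T_bw_b,\qquad\sigma w_b=\sigma\ .
\end{equation}

Now let $\zeta\in H_{n-i}(\Gamma_i,M_i)$. Write its image in $H_{n-i}(\Gamma_i,M_{i-1}\ot V_i)=H\ot V_i$ as $\sum_{b\in B_i}\zeta_b\ot b$, so that $\pi_i(\zeta)=\sum_b\sigma(\zeta_b)\ot b$ after reordering the factors. The composition \eqref{Mi} vanishes on $M_i$, whence
\begin{equation}\label{one}
\sum_{b\in B_i}\sum_{l<i}a_{l,b}\zeta_b=0\ .
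\end{equation}
Further, $\sum_b\zeta_b\ot b$ comes from homology with coefficients in $M_{i-1}\ot D_i$. So it is annihilated by the connecting homomorphism of
\[
0\longrightarrow M_{i-1}\ot C\longrightarrow M_{i-1}\ot D_i\longrightarrow M_{i-1}\ot V_i\longrightarrow0\ .
\]
Up to an overall sign, this homomorphism is the cap product with the class of the extension $D_i$, which is $\sum_{j>i}\sum_{b'\in B_j}\xi_{b'}\ot q(-,b')\in H^1(\Gamma_i,\Hom(V_i,C))$. Therefore
\[
\sum_{b\in B_i}\sum_{j>i}\sum_{b'\in B_j}q(b,b')\ot(\xi_{b'}\cap\zeta_b)=0\qquad\text{in }C\ot H_{n-i-1}(\Gamma_i,M_{i-1})\ .
\]
Applying the Pontryagin product, we obtain
\begin{equation}\label{two}
\sum_{b\in B_i}\sum_{j>i}\theta_{b,j}\zeta_b=0\ .
\end{equation}

Put $\zeta'_b=w_b^{-1}\zeta_b$. By \eqref{unit}, \eqref{one} and \eqref{two},
\[
\sum_{b\in B_i}(b-1)\zeta'_b=\sum_{b\in B_i}T_b\zeta_b=0\ .
\]
As $F_i$ is free on $B_i$, this means that $\sum_b\zeta_b'\ot b$ is an element of $H_1(F_i,H)\subset H\ot V_i$. The Hochschild--Serre spectral sequence of $\Gamma_{i-1}=\Gamma_i\rtimes F_i$ has only two columns, so the edge map
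\[
H_{n-i+1}(\Gamma_{i-1},M_{i-1})\ \longrightarrow\ H_1(F_i,H)
\]
is surjective. Let $\zeta'$ be a preimage of $\sum_b\zeta_b'\ot b$. The corresponding edge map for $F_i\times\dots\times F_n$, with coefficients in $V_1\ot\dots\ot V_{i-1}$, is the K\"unneth isomorphism up to sign. By naturality and \eqref{unit},
\[
\pi_{i-1}(\zeta')=\pm\sum_b\sigma(\zeta'_b)\ot b=\pm\sum_b\sigma(\zeta_b)\ot b=\pm\pi_i(\zeta)\ .\qedhere
\]
\end{proof}

\begin{proposition}\label{lift}
If $n<2p$, then $Z(q)$ lies in the image of $H_n(\Gamma(q),\cO)\to H_n(F,\cO)$.
\end{proposition}
\begin{proof}
Regard $z\in Z(q)$ as an element of $D_1\ot\dots\ot D_n$. We claim that it lies in $M_i\ot D_{i+1}\ot\dots\ot D_n$ for every $i$. This is clear for $i=0$. If it holds for $i-1$, then the map \eqref{Mi}, applied to the first $i$ factors, sends $z$ to $\sum_{l<i}q_{li}(z)$, where the factor $C$ of $q_{li}(z)$ is placed in $D_l$. This sum is zero. Since the $D_j$ are free over $\cO$, the claim holds for $i$.

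Thus $z\in M_n=H_0(\Gamma_n,M_n)$, and $z$ lies in the image of $\pi_n$. By lemma \ref{step}, it lies in the image of $\pi_0$, which is the map in the statement.
\end{proof}

\begin{corollary}\label{table}
Let $n<2p$, and let $E$ be a central cover of $G$ of size less than $k+1$. There is a commutator table $q$ with values in $\bZ^k$ such that $\Alt(\alpha)$ vanishes on $Z(q)$ for every $\alpha\in H^n(G,\bQ/\bZ)$ killed by $E$.
\end{corollary}
\begin{proof}
Commutators and $p$-th powers are central in $E$, so $[E,E]$ is an elementary abelian $p$-group. Its rank is at most $k$. Choose a surjection $C\to[E,E]$ and lifts $\tilde b\in E$ of the elements $b\in B_i$. Let $q(b,b')\in\{0,\dots,p-1\}^k$ be a preimage of the commutator of $\tilde b$ and $\tilde b'$. Then $\Gamma(q)\to G$ factors through $E$. So if $E$ kills $\alpha$, then $\Alt(\alpha)$ vanishes on the image of $H_n(\Gamma(q),\bZ)$. By proposition \ref{lift}, this image contains a prime-to-$p$ multiple of every element of $Z(q)$. Since $p\Alt(\alpha)=0$, the statement follows.
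\end{proof}

\begin{theorem}\label{central}
For $2\leq n<2p$,
\[
\binom n2^{-1}\left\lfloor\frac rn\right\rfloor^2\ \leq\ \ell^c_n(r)\ \leq\ \binom{r+1}2\ .
\]
\end{theorem}
\begin{proof}
Let a central cover kill $H^n(G,\bQ/\bZ)$, and let $k$ be the integer part of its size. Take $q$ as in corollary \ref{table}. The map $\Alt$ is surjective and $Z(q)$ is a direct summand of $V$, so $Z(q)=0$. Now \eqref{rank} gives $\binom n2k\geq m^2$.

For the upper bound, take the central extension defined by a basis of $H^2(G,\bF_p)$. It has size $\binom{r+1}2$, and the ideal generated by $H^2(G,\bF_p)$ contains all classes of degree at least two.
\end{proof}

\subsection{Typical classes}

For $\alpha\in H^n(G,\bQ/\bZ)$, let $\ell(\alpha)$ and $\ell^c(\alpha)$ be the least sizes of a cover and of a central cover killing $\alpha$. Let $\ell^\cup(\alpha)$ be the least value of $\log_p|K|$ over all factorisations \eqref{cup}, where $K$ is any finite $G$-module. The last paragraph of the proof above shows that all three are at most $\binom{r+1}2$. We bound two of them from below by counting. Put
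\[
k=\left\lfloor\frac{m^2}{2n^2}\right\rfloor\ .
\]

\begin{proposition}\label{typc}
If $4\leq n<2p$, the proportion of classes $\alpha$ with $\ell^c(\alpha)\leq k$ is at most $p^{-m^n/2}$.
\end{proposition}
\begin{proof}
There are $p^{\binom n2km^2}$ commutator tables with values in $\bZ^k$. For each table $q$, the proportion of classes whose alternation vanishes on $Z(q)$ is $p^{-\rk Z(q)}$. By corollary \ref{table} and \eqref{rank}, the proportion in the statement is at most $p^{N}$, where
\[
N=\binom n2k(m^2+m^{n-2})-m^n\leq n^2km^{n-2}-m^n\leq-m^n/2\ .\qedhere
\]
\end{proof}

\begin{proposition}\label{typcup}
If $n\geq4$, then for every prime $p$ the proportion of classes $\alpha$ with $\ell^\cup(\alpha)\leq k$ is at most $p^{-m^n/2}$.
\end{proposition}
\begin{proof}
The group $F_i$ has a free resolution with one generator $[\ ]$ in degree zero, generators $[b]$, $b\in B_i$, in degree one, and diagonal $[b]\mapsto[b]\ot b[\ ]+[\ ]\ot[b]$. The tensor product of these resolutions has generators $[b_I]$, where $I\subset\{1,\dots,n\}$ and $b_I=(b_i)_{i\in I}$ with $b_i\in B_i$. Let $\alpha=c\cup\chi$, and represent the pullbacks of $c$ and $\chi$ to $F$ by cocycles on this resolution. Write $g_I=\prod_{i\in I}b_i$, and let $I'$ be the complement of $I$. The pairing between $K$ and $\widehat K$ is invariant, so
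\[
\Alt(\alpha)(b_1\ot\dots\ot b_n)=\sum_{|I|=2}\pm\big\langle c[b_I],\,g_I\chi[b_{I'}]\big\rangle=\sum_{|I|=2}\pm\big\langle g_I^{-1}c[b_I],\,\chi[b_{I'}]\big\rangle\ ,
\]
with signs depending only on $I$. Thus $\Alt(\alpha)$ is determined by the abelian group $K$, by the $\binom n2m^2$ elements $g_I^{-1}c[b_I]$ of $K$, and by the $\binom n2m^{n-2}$ elements $\chi[b_{I'}]$ of $\widehat K$. The action of $G$ need not be recorded.

There are at most $p^{2k}$ isomorphism classes of abelian groups of order at most $p^k$. Hence $\Alt(\alpha)$ takes at most $p^{N}$ values, where
\[
N=2k+\binom n2k(m^2+m^{n-2})\leq n^2km^{n-2}\leq m^n/2\ .
\]
It remains to recall that $\Alt$ is a homomorphism onto a group of order $p^{m^n}$.
\end{proof}

\subsection{Comparing arbitrary covers with central ones}

For arbitrary covers there is a weaker bound, which shows that the growth is always faster than linear.

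\begin{lemma}\label{any}
We have $\ell_n(r)=\Omega(r^{n/(n-1)})$.
\end{lemma}
\begin{proof}
Let $E$ kill $H^n(G,\bQ/\bZ)$; equivalently, the map $H_n(E,\bZ)\to H_n(G,\bZ)$ is zero. Passing to a Sylow subgroup of $E$, we may assume that the kernel $K$ has order $p^k$. By the Hochschild--Serre spectral sequence, $H_n(G,\bZ)$ has a filtration whose quotients are subquotients of the groups $H_a(G,H_b(K,\bZ))$ with $a+b=n-1$ and $b\geq1$.

A composition series of $K$ gives $\dim H_b(K,\bF_p)\leq\binom{k+b-1}b$, and this bounds the number of generators of $H_b(K,\bZ)$. For any $G$-module $M$, the product of the periodic resolutions exhibits $H_a(G,M)$ as a subquotient of a sum of $\binom{r+a-1}a$ copies of $M$. Since $H_n(G,\bZ)$ needs at least $\binom rn$ generators,
\[
\binom rn\leq\sum_{a+b=n-1}\binom{r+a-1}a\binom{k+b-1}b=\binom{r+k+n-2}{n-1}\ .
\]
The statement follows.
\end{proof}

Theorems \ref{upper} and \ref{central}, propositions \ref{typc} and \ref{typcup}, lemma \ref{any} and the values \eqref{low} together give the following picture.

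\begin{theorem}
Fix a prime $p$ and a degree $n\geq2$, and let $r\to\infty$.
\begin{enumerate}[1.]
\item We have $\ell^c_n(r)=\Theta(r^2)$ if $n<2p$, and $\ell^c_n(r)=O(r^{2-\eta_p})$ if $n\geq2p$.
\item If $n\geq p+2$, then $\ell_n(r)=\Omega(r^{n/(n-1)})$ and $\ell_n(r)=O(r^{2-\varepsilon_p})$. For $p=2$, we have $\ell_n(r)=\Theta(r^2)$ if and only if $n\leq3$.
\item If $n\geq4$, almost every $\alpha\in H^n(G,\bQ/\bZ)$ has $\ell^\cup(\alpha)=\Theta(r^2)$. If $4\leq n<2p$, almost every $\alpha$ also has $\ell^c(\alpha)=\Theta(r^2)$.
\item For almost every $\alpha$, the quotient $\ell^\cup(\alpha)/\ell(\alpha)$ is $\Omega(r^{\varepsilon_p})$ when $n\geq p+2$, and so is the quotient $\ell^c(\alpha)/\ell(\alpha)$ when $p+2\leq n<2p$.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Commuting elements of square zero}\label{sq}

\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

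For a commutative ring $R$, put $A_d(R)=R[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2)$. It has a basis of monomials $t_S=\prod_{i\in S}t_i$. Let $e_s=\sum_{|S|=s}t_S$, so that $e_1^s=s!\,e_s$. Both lemmas below compare the product $\prod_i(1+t_i)$ with the sum $\sum_it_i$. The effect of this difference on tensor products of modules over elementary abelian groups was studied by Carlson and Iyengar \cite{ci}.

\begin{lemma}\label{A1}
Let $R$ be an $\bF_p$-algebra. Let $\varphi:A_{2p-1}(R)\to R$ be the $R$-linear map with $\varphi(t_S)=1$ for $|S|=p$ and $\varphi(t_S)=0$ otherwise. Then, for all $y\in R$ and $f\in A_{2p-1}(R)$,
\[
\varphi\Big(f\prod_i(1+yt_i)\Big)=\varphi(f)+y^pf(0)\ .
\]
\end{lemma}
\begin{proof}
We may take $f=t_S$. If $|S|>p$, both sides are zero. If $|S|=p-s$ with $0\leq s\leq p$, there are $p-1+s$ variables outside $S$, and the left-hand side is
\[
y^s\varphi(e_st_S)=\binom{p-1+s}{s}y^s\ .
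\]
The binomial coefficient equals $1$ for $s=0$, is divisible by $p$ for $0<s<p$, and is congruent to $1$ modulo $p$ for $s=p$.
\end{proof}

\begin{lemma}\label{A2}
If $d\leq2p-2$, there is a unit $w\in A_d(\bZ_{(p)})$ with constant term $1$ such that
\[
\prod_{i=1}^d(1+t_i)-1=(t_1+\dots+t_d)\,w\ .
\]
\end{lemma}
\begin{proof}
Divide the variables into two groups of at most $p-1$ each, and let $a$ and $b$ be the sums of the variables in the two groups. Put $\exp(X)=\sum_{s<p}X^s/s!\in\bZ_{(p)}[X]$. The product of the $1+t_i$ over the first group is $\exp(a)$, and the product of the $1\pm t_i$ over the second is $\exp(\pm b)$. In particular $\exp(b)\exp(-b)=1$. Hence
\[
\prod_{i=1}^d(1+t_i)-1=\exp(b)\big(\exp(a)-\exp(-b)\big)=(a+b)\,w\ ,
\]
where
\[
w=\exp(b)\sum_{s=1}^{p-1}\frac1{s!}\sum_{l=0}^{s-1}a^l(-b)^{s-1-l}\ .
\]
The constant term of $w$ is $1$. As the $t_i$ are nilpotent, $w$ is a unit.
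\end{proof}

\begin{remark}
The bound on $d$ is sharp. In $A_{2p-1}(\bF_p)$, the functional $\varphi$ vanishes on all multiples of $t_1+\dots+t_{2p-1}$, but takes the value $1$ on $\prod_i(1+t_i)-1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%

\end{document}
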